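\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{claimproof}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}

\title{A short proof of the connectivity theorem for cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Pineda-Villavicencio and Ugon proved that a cubical $d$-polytope of
minimum degree $\delta$, $d\ge 3$, has a $\min\{\delta,2d-2\}$-connected graph.
They also proved that, when $d\ge 4$, a minimum separator with at most $2d-3$
vertices is the neighbourhood of a vertex and leaves exactly two components. We
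give a short proof of both statements that uses only vertex figures and the
theorems of Balinski and Menger. It treats all $d\ge 4$ at once, and it applies
to every inclusion-minimal separator with at most $2d-3$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

The vertices and edges of a polytope $P$ form its {\it graph} $G(P)$, and
$N(a)$ stands for the set of neighbours of a vertex $a$ in this graph. The
polytope is {\it cubical} if each facet has the face lattice of a cube. Its
proper faces are then combinatorial cubes, and we call its 2-faces {\it
squares}. A {\it separator} of a graph $G$ is a set $X$ of vertices such that
$G-X$ is disconnected. It is {\it minimum} if no separator has fewer vertices,
and {\it minimal} if none of its proper subsets is a separator. For undefined
terms on graphs and polytopes, see \cite{Die05} and \cite{Zie95}.

This paper is about the separators of cubical polytopes. The starting point is
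a bound that holds for all polytopes.

\begin{theorem}[Balinski \cite{Bal61}]\label{thm:Balinski}
Every $d$-polytope has a $d$-connected graph.
\end{theorem}

A cubical polytope can be far better connected than this: for all
$n\ge d\ge 4$, Joswig and Ziegler \cite{JosZie00} constructed a cubical
$d$-polytope with the graph of the $n$-cube. Bui, Pineda-Villavicencio and Ugon
\cite{BuiPinUgo20} showed that, up to $2d-2$, the minimum degree is the only
obstruction to higher connectivity.

\begin{theorem*}[Connectivity Theorem \cite{BuiPinUgo20}]
Let $P$ be a cubical $d$-polytope with $d\ge 3$, and let $\delta$ be the
minimum degree of $G(P)$. Then $G(P)$ is $\min\{\delta,2d-2\}$-connected.

If $d\ge 4$ and $X$ is a minimum separator of $G(P)$ with $|X|\le 2d-3$, then
$X=N(a)$ for some vertex $a$, and $G(P)-X$ has exactly two components, one of
which is $\{a\}$.
\end{theorem*}

The proof in \cite{BuiPinUgo20} is the only earlier one that we know of. It
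uses strongly connected complexes to show that deleting the vertices of a
proper face leaves a $(d-2)$-connected graph, and it combines this with the
structure of the minimum separators of a cube and with paths of facets.
Separators with exactly $2d-3$ vertices need an argument of their own, within
which the case $d=4$ needs a further analysis of configurations of facets.

We give a proof that needs none of these steps. We first find a square with two
opposite vertices in different components of $G(P)-X$, and we let $a$ be one of
the two with the most neighbours in $X$. A count in the faces of dimension at
most three that contain $a$ then shows that $X=N(a)$. The argument yields
slightly more (Theorem~\ref{thm:minimal}): the second part of the Connectivity
Theorem holds for minimal separators, and not only for minimum ones.

\begin{remark}
For minimal separators the bound $2d-3$ is sharp for every $d\ge 4$. In the
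$d$-cube, the $2d-2$ vertices at distance one from a given edge form a minimal
separator, whereas every vertex has only $d$ neighbours.
\end{remark}

Proving connectivity through the links of vertices is an established method.
Athanasiadis \cite{Ath11} and Bj\"orner and Vorwerk \cite{BjoVor15} used it for
simplicial pseudomanifolds, and Pineda-Villavicencio and Ugon \cite{PinUgo21}
for edge cuts of simplicial polytopes. Closest to our approach are
Pineda-Villavicencio's proof of Balinski's theorem \cite{Pin21}, which examines
the link of a vertex of the separator, and the work of Wagner and Welzl
\cite{WagWel22}, who lift paths from vertex figures, and from their analogues
in flip graphs, to the ambient graph. The labelling in Lemma~\ref{lem:labels}
is standard; it is used, for instance, in \cite[Secs.~3--4]{Fol}. Our
contribution is the counting argument of Section~\ref{sec:cubical}.

\section{Preliminary results}
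\label{sec:preliminary}

Besides Theorem~\ref{thm:Balinski}, we quote two textbook results. Distinct
paths between two given vertices are {\it independent} if no two of them have a
common inner vertex; in that case no two of them have a common edge either.

\begin{theorem}[Menger; see {\cite[Sec.~3.3]{Die05}}]\label{thm:Menger}
In a $k$-connected graph, any two vertices are joined by $k$ independent paths.
\end{theorem}

The next two statements are immediate consequences.

\begin{corollary}\label{cor:Menger}
Let $H$ be a $k$-connected graph.
\begin{enumerate}[(i)]
\item At least $k$ edges of $H$ leave each nonempty proper subset of $V(H)$.
\item Let a graph $G$ contain a subdivision $S$ of $H$, and let
$X\subseteq V(G)$. If two vertices of $H$ lie in different components of $G-X$,
then $S$ contains at least $k$ vertices of $X$.
\end{enumerate}
\end{corollary}

\begin{proposition}[{\cite[Prop.~2.4]{Zie95}}]\label{prop:figure}
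The vertex figure $P/a$ of a $d$-polytope $P$ at a vertex $a$ is a
$(d-1)$-polytope whose face lattice is isomorphic to the lattice of faces of
$P$ containing $a$. Here $k$-faces of $P$ correspond to $(k-1)$-faces of $P/a$.
\end{proposition}

\section{Connectivity around a vertex}
\label{sec:local}

In this section $P$ is a cubical $d$-polytope with $d\ge 4$, its graph is $G$,
and $a$ is any vertex.

Identify the vertices of $P/a$ with the elements of $N(a)$, and let $L_a$ be
the graph of $P/a$. Thus two neighbours of $a$ are adjacent in $L_a$ exactly
when they are opposite vertices of a square containing $a$. By Balinski's
theorem,
\[
L_a \text{ is $(d-1)$-connected, and so } L_a-u
\text{ is $(d-2)$-connected for each } u\in N(a).
\]

Let $\sigma\subseteq N(a)$ be the vertex set of a face of $P/a$ other than
$P/a$ itself, and let $F_\sigma$ be the corresponding face of $P$. Then
$F_\sigma$ is a cube, and $\sigma$ is the set of neighbours of $a$ in it. Hence
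$|\sigma|=\dim F_\sigma$, which shows that $P/a$ is simplicial. The {\it label}
of $\sigma$, written $[\sigma]_a$, is the vertex of $F_\sigma$ opposite to $a$.
We omit braces, and we omit the subscript when it is clear. So
$[\emptyset]=a$ and $[u]=u$ for $u\in N(a)$, while the label $[uv]$ of an edge
$uv$ of $L_a$ is the fourth vertex of the square through $u,a,v$.

\begin{lemma}\label{lem:labels}
The labels at $a$ have the following properties.
\begin{enumerate}[(i)]
\item Distinct faces have distinct labels. In particular,
$[\sigma]\notin\{a\}\cup N(a)$ when $|\sigma|\ge 2$.
\item If $\sigma\subset\tau$ and $|\tau|=|\sigma|+1$, then $[\sigma]$ and
$[\tau]$ are adjacent in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). No proper face of a cube contains two opposite vertices. So $F_\sigma$ is
the smallest face of $P$ containing $a$ and $[\sigma]$, and hence $[\sigma]$
determines $\sigma$.

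(ii). Identify the vertices of the cube $F_\tau$ with $\{0,1\}^\tau$ so that
$a$ is the origin and each $w\in\tau$ is the unit vector indexed by $w$. Then
$[\sigma]$ and $[\tau]$ are the indicator vectors of $\sigma$ and $\tau$, which
differ in one coordinate.
\end{proof}

We use Lemma~\ref{lem:labels} throughout, mostly without reference.

Now let $X\subseteq V(G)$. We say that a vertex $u\in N(a)$ is {\it split at
$a$} if $L_a$ has two edges at $u$ whose labels lie in different components of
$G-X$. We also define
\[
X_{a,u}:=X\cap\bigl\{[\sigma]_a:\ \sigma \text{ is an edge or a triangle of }
P/a \text{ containing } u\bigr\}.
\]
This set is disjoint from $\{a\}\cup N(a)$.

\begin{lemma}\label{lem:split}
If $u$ is split at $a$, then $|X_{a,u}|\ge d-2$.
\end{lemma}

\begin{proof}
Let $H$ be the graph of the vertex figure of $P/a$ at $u$; it is
$(d-2)$-connected by Balinski's theorem. The vertices of $H$ are the edges $uw$
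of $P/a$, and the edges of $H$ are the 2-faces of $P/a$ containing $u$. As
$d\ge 4$, these 2-faces are proper, and so they are triangles $uww'$. Replacing
each vertex $uw$ of $H$ by $[uw]$, and each edge $uww'$ by the path
$[uw],[uww'],[uw']$, gives a subdivision of $H$ in $G$. This subdivision meets
$X$ precisely in $X_{a,u}$, and Corollary~\ref{cor:Menger}(ii) applies.
\end{proof}

\section{Cubical polytopes}
\label{sec:cubical}

We first describe the small minimal separators, and then deduce the
Connectivity Theorem.

\begin{theorem}\label{thm:minimal}
Let $G$ be the graph of a cubical $d$-polytope with $d\ge 4$, and let $X$ be a
minimal separator of $G$ with $|X|\le 2d-3$. Then $X=N(a)$ for some vertex $a$,
and $G-X$ has exactly two components, one of which is $\{a\}$.
\end{theorem}

\begin{proof}
By a {\it component} we mean a component of $G-X$. The set $X$ is nonempty,
since $G$ is connected. Each $x\in X$ has a neighbour in every component, since
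otherwise $X\setminus\{x\}$ would be a separator.

\begin{claim}\label{cl:square}
Some square has two opposite vertices in different components.
\end{claim}

\begin{claimproof}
Suppose not. Take $x\in X$, neighbours $p$ and $q$ of $x$ in different
components, and $d-1$ independent paths from $p$ to $q$ in $L_x$. Adjacent
vertices of $L_x$ are opposite in a square, so a path of $L_x$ that avoids $X$
has all its vertices in one component. Each of our $d-1$ paths therefore has an
inner vertex in $X$. Hence $X$ has at least $d$ vertices in $\{x\}\cup N(x)$,
and at most $d-3$ elsewhere.

It follows that, on one of the $d-1$ paths, no edge $e$ has its label $[e]_x$
in $X$. The label of the first edge of this path is adjacent to $p$, and the
label of the last edge is adjacent to $q$. So some two consecutive edges have
labels in different components, and their common end $t$ is split at $x$. By
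Lemma~\ref{lem:split}, the set $X_{x,t}$ provides $d-2$ vertices of $X$ outside
$\{x\}\cup N(x)$, a contradiction.
\end{claimproof}

Let $a,u,b,v$ be the vertices of such a square in cyclic order, where $a$ and
$b$ lie in different components and are named so that
\begin{equation}\label{eq:choice}
|N(a)\cap X|\ge |N(b)\cap X|.
\end{equation}
Then $u,v\in X$. In Claims~\ref{cl:nonsplit} and~\ref{cl:neighbourhood}, labels
and split vertices are taken at $a$; in particular, $b=[uv]$.

\begin{claim}\label{cl:nonsplit}
The vertices $u$ and $v$ are not both split.
\end{claim}

\begin{claimproof}
Since $[uv]\notin X$, every vertex of $X_{a,u}\cap X_{a,v}$ has the form
$[uvw]$, and so it is a neighbour of $b$ other than $u$ and $v$. Thus
$|X_{a,u}\cap X_{a,v}|\le |N(b)\cap X|-2$. If $u$ and $v$ were both split, then
Lemma~\ref{lem:split} and \eqref{eq:choice} would give
\begin{align*}
|X|&\ge |N(a)\cap X|+|X_{a,u}\cup X_{a,v}|\\
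   &\ge |N(a)\cap X|+2(d-2)-\bigl(|N(b)\cap X|-2\bigr)\ge 2d-2,
\end{align*}
a contradiction.
\end{claimproof}

\begin{claim}\label{cl:neighbourhood}
$X=N(a)$.
\end{claim}

\begin{claimproof}
By Claim~\ref{cl:nonsplit} we may assume that $u$ is not split. Let $B$ be the
component of $b$, and let $U\subseteq N(a)$ be the set of ends of the edges of
$L_a$ whose labels lie in $B$. Then $u,v\in U$. Also $U\subseteq X$, because
each vertex of $U$ is adjacent in $G$ both to $a$ and to a vertex of $B$.
Moreover,
\begin{equation}\label{eq:leaving}
\parbox{0.8\textwidth}{if $tw$ is an edge of $L_a$ with $t\in U$ and
$w\notin U$, then $[tw]\in X$ or $t$ is split.}
\end{equation}
Indeed, $[tw]$ is not in $B$, while the label of some other edge at $t$ is.

As $u$ is not split, \eqref{eq:leaving} shows that $X$ contains the set
\[
Z:=U\cup\{[uw]:\ uw \text{ is an edge of } L_a \text{ and } w\notin U\}.
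\]
This set contains $u$, and it contains $w$ or $[uw]$ for each of the at least
$d-1$ neighbours $w$ of $u$ in $L_a$. Hence $|Z|\ge d$ and
$|X\setminus Z|\le d-3$.

Suppose that $U\ne N(a)$. Then $U\setminus\{u\}$, which contains $v$, is a
nonempty proper set of vertices of $L_a-u$. By Corollary~\ref{cor:Menger}(i),
there are at least $d-2$ edges $tw$ of $L_a$ with $t\in U\setminus\{u\}$ and
$w\notin U$. Their labels are not in $Z$, so one of these labels $[tw]$ is not
in $X$. By \eqref{eq:leaving}, the vertex $t$ is split, and so
$|X_{a,t}|\ge d-2$ by Lemma~\ref{lem:split}. But $X_{a,t}$ is disjoint from
$Z$, since it avoids $N(a)$ and no edge $uw'$ with $w'\notin U$ contains $t$.
This contradicts $|X\setminus Z|\le d-3$.

Therefore $N(a)=U\subseteq X$. The set $N(a)$ separates $a$ from $b$, so the
minimality of $X$ gives $X=N(a)$.
\end{claimproof}

In particular, $\{a\}$ is a component.

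\begin{claim}\label{cl:components}
There is only one component other than $\{a\}$.
\end{claim}

\begin{claimproof}
Suppose that there are two. Take $x\in X$ and a neighbour of $x$ in each of
them; these neighbours are vertices of $L_x-a$. Replacing each edge $ww'$ of
$L_x-a$ by the path $w,[ww']_x,w'$ gives a subdivision $S$ of $L_x-a$ in $G$.
By Corollary~\ref{cor:Menger}(ii), $S$ contains at least $d-2$ vertices of $X$.
Outside $S$ lie $x$ and the labels $[aw]_x$ of the at least $d-1$ edges of
$L_x$ at $a$. All of these belong to $N(a)=X$. Hence $|X|\ge (d-2)+d$, a
contradiction.
\end{claimproof}

Claims~\ref{cl:neighbourhood} and~\ref{cl:components} prove the theorem.
\end{proof}

\begin{proof}[Proof of the Connectivity Theorem]
Let $d=3$. A cubical 3-polytope with $n$ vertices has $2n-4$ edges by Euler's
formula, so $\delta\le 3$ and Balinski's theorem suffices.

Let $d\ge 4$. A minimum separator is minimal, so Theorem~\ref{thm:minimal}
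gives the second statement. Consequently, a minimum separator either has at
least $2d-2$ vertices or is the neighbourhood of a vertex, in which case it has
at least $\delta$ vertices. As $G(P)$ has more than $\delta$ vertices, it is
$\min\{\delta,2d-2\}$-connected.
\end{proof}

\begin{remark}
The hypothesis $d\ge 4$ in Theorem~\ref{thm:minimal} is needed for
Lemma~\ref{lem:split}, where it ensures that the 3-faces of the polytope are
cubes. It cannot be dropped, as the cubical 3-polytopes in
\cite[Fig.~1]{BuiPinUgo20} show.
\end{remark}

\end{document}
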